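# A short proof of the Komjáth–Shelah theorem on universal graphs

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Rado [6] constructed a countable graph containing a copy of every countable graph, and under GCH the analogous graph exists in each infinite cardinal. If a complete graph $K(\kappa)$ is forbidden, the answer depends on $\kappa$. Komjáth and Shelah [4, Theorem 1] proved that under GCH, for $\lambda$ infinite and $\kappa\le\lambda$, a universal $K(\kappa)$-free graph of size $\lambda$ exists exactly when $\kappa$ is finite or $\mathrm{cf}(\kappa)>\mathrm{cf}(\lambda)$. Later, Kojman [3] derived nonexistence results from failures of GCH, and Džamonja [2] proved nonexistence for $\mathrm{cf}(\kappa)=\omega$ in ZF. We know of no proof of the whole characterization other than the original one.

That proof has four parts. The case of finite $\kappa$ is quoted as known. For $\mathrm{cf}(\kappa)>\mathrm{cf}(\lambda)$, a universal graph is built by recursion on the levels of a tree. For $\lambda^{<\kappa}=\lambda$, nonexistence follows from an argument of F. Galvin, which uses the tree of enumerated cliques of a given graph. The remaining case needs another tree, whose nodes are sequences of bounded cliques and are themselves blown up into cliques. Here we prove the theorem with two explicitly defined graphs, one for each direction, and a single transfinite induction. Only elementary facts about cardinals are used.

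In Section 1 we write down a universal graph which serves for finite and infinite $\kappa$ at once. It is a recursion-free form of the tree in [4, Lemma 1], and the cofinality count that excludes $K(\kappa)$ comes from there. Using small structures as the vertices of a universal one is a familiar device. A short direct construction of universal hypergraphs from the same cardinal arithmetic, with nothing forbidden, is in [1, Proposition 7.5].

In Section 2 we treat all the cases of nonexistence together. The diagonal induction is Galvin's [4, Lemma 2], and is close to Kurepa's argument on the well-ordered chains of a partial order [5]. Keeping the graph small by using only bounded sets is an idea of [4, Lemma 3]. The new step is to give up the tree.

In both nonexistence arguments of [4], a vertex records earlier values of a supposed embedding, and the records of adjacent vertices extend one another. An increasing sequence of bounded records may become unbounded after $\mathrm{cf}(\lambda)$ steps. So, for $\kappa>\mathrm{cf}(\lambda)$, one has to advance by large blocks. We ask only that the records of adjacent vertices be *compatible*. A vertex may then forget what its predecessors recorded, and Galvin's induction runs for $\kappa$ steps, one vertex at a time, with no separate limit case.

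**Notation.** Throughout, $\lambda$ is an infinite cardinal and $\kappa$ is a cardinal with $2\le\kappa\le\lambda$. Graphs have no loops, and a *clique* is a set of pairwise joined vertices. As in [4], a *$(\lambda,\kappa)$-graph* has $\lambda$ vertices and is $K(\kappa)$-free, that is, has no clique of size $\kappa$. A *weak embedding* is a one-to-one map preserving edges, and a *strong embedding* preserves non-edges too. A $(\lambda,\kappa)$-graph is *weakly (strongly) universal* if every $(\lambda,\kappa)$-graph has a weak (strong) embedding into it.

We write $\mathrm{tp}(A)$ for the order type of a set $A$ of ordinals. If $G$ is a graph on an ordinal $\gamma$ and $\delta\le\gamma$, the subgraph $G|\delta$ induced on $\delta$ is called an *initial segment* of $G$. A function into $\lambda$ is *bounded* if its range is contained in some $\delta<\lambda$.

The only consequence of GCH that we need is $2^{<\lambda}=\lambda$. It is used in the following form:

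$$\text{at most $\lambda$ sets are contained in $\delta\times\delta$ for some $\delta<\lambda$.}\tag{$*$}$$

## 1. When there is a universal graph

**Lemma 1.** *Assume $2^{<\lambda}=\lambda$. If $\kappa$ is finite or $\mathrm{cf}(\kappa)>\mathrm{cf}(\lambda)$, then there is a strongly universal $(\lambda,\kappa)$-graph.*

**Proof.** Fix a cofinal set $D\subseteq\lambda$ of size $\mathrm{cf}(\lambda)$, and define a graph $U$ as follows.

- The vertices are the pairs $(\alpha,G)$, where $G$ is a $K(\kappa)$-free graph on some ordinal $\delta\in D$, and $\alpha<\delta$.
- $(\alpha,G)$ and $(\beta,H)$ are joined if one of $G,H$ is an initial segment of the other and $\{\alpha,\beta\}$ is an edge of the larger one.

For each $\alpha<\lambda$ pick $\delta_\alpha\in D$ above $\alpha$. If $Z$ is any $K(\kappa)$-free graph on $\lambda$, then $\alpha\mapsto(\alpha,Z|\delta_\alpha)$ is a strong embedding of $Z$ into $U$. Together with $(*)$, this also shows that $U$ has exactly $\lambda$ vertices.

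Suppose that $T$ is a clique of size $\kappa$ in $U$. The graphs occurring in $T$ form a chain under the initial segment relation. There is thus at most one on each $\delta\in D$, and at most $\mathrm{cf}(\lambda)$ in all. For each such graph $G$ put

$$T_G=\{(\alpha,H)\in T: H\text{ is an initial segment of }G\}.$$

The first coordinates of the members of $T_G$ are distinct and form a clique in $G$, so $|T_G|<\kappa$. If $\kappa$ is finite, then $T=T_G$ for the largest $G$. If $\mathrm{cf}(\kappa)>\mathrm{cf}(\lambda)$, then $T$ is the union of fewer than $\mathrm{cf}(\kappa)$ sets $T_G$. Either way $|T|<\kappa$, a contradiction. ∎

## 2. When there is none

We first see how much of a one-to-one sequence can be kept in a bounded record.

**Lemma 2.** *If $\kappa$ is infinite and $\mathrm{cf}(\kappa)\le\mathrm{cf}(\lambda)$, then there is a nondecreasing function $r\colon\kappa\to\kappa$, with range cofinal in $\kappa$, such that for each $\alpha<\kappa$ every one-to-one $h\colon\alpha\to\lambda$ has a bounded restriction $f$ with $\mathrm{tp}(\mathrm{Dom}(f))\ge r(\alpha)$.*

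**Proof.** If $\kappa\le\mathrm{cf}(\lambda)$, take $r(\alpha)=\alpha$ and $f=h$.

Otherwise $\kappa$ is singular. Choose a cofinal set $E\subseteq\kappa$ of order type $\mathrm{cf}(\kappa)$ consisting of regular cardinals above $\mathrm{cf}(\lambda)$, and put $r(\alpha)=\sup(E\cap\alpha)$, where $\sup\emptyset=0$. Then $\mu=r(\alpha)$ is a cardinal and $\mu\le\alpha$. Either $\mu\in E$, or $\mathrm{cf}(\mu)\le|E\cap\alpha|<\mathrm{cf}(\kappa)$. In both cases $\mathrm{cf}(\mu)\ne\mathrm{cf}(\lambda)$, so the initial segment of $\mathrm{Ran}(h)$ of order type $\mu$ is not cofinal in $\lambda$. Its preimage has size $\mu$, hence order type at least $\mu$. Let $f$ be the restriction of $h$ to this preimage. ∎

**Lemma 3.** *Assume $2^{<\lambda}=\lambda$. If $\kappa$ is infinite and $\mathrm{cf}(\kappa)\le\mathrm{cf}(\lambda)$, then no $(\lambda,\kappa)$-graph is weakly universal.*

**Proof.** Let $X$ be a $K(\kappa)$-free graph on $\lambda$, and take $r$ from Lemma 2. Call $f$ *good* if it is a one-to-one function from a subset of $\kappa$ onto a clique of $X$. Define a graph $Y$ as follows.

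- The vertices are the pairs $(\alpha,f)$, where $\alpha<\kappa$, $f$ is good and bounded, and $\mathrm{Dom}(f)$ is a subset of $\alpha$ of order type at least $r(\alpha)$.
- $(\alpha,f)$ and $(\beta,f')$ are joined if $\alpha\ne\beta$ and $f\cup f'$ is good.

By $(*)$, $Y$ has at most $\lambda$ vertices.

Suppose that $T$ is a clique of size $\kappa$ in $Y$, and let $F$ be the union of the functions occurring in $T$. Any two elements of $F$ lie in a common good function, so $F$ is good. The first coordinates of the members of $T$ are distinct, hence cofinal in $\kappa$, and $\mathrm{tp}(\mathrm{Dom}(F))\ge r(\alpha)$ for each such coordinate $\alpha$. So $\mathrm{Dom}(F)$ has order type $\kappa$, and $\mathrm{Ran}(F)$ is a clique of size $\kappa$ in $X$, which is impossible. Thus $Y$ is $K(\kappa)$-free.

Now suppose that $g$ is a weak embedding of $Y$ into $X$. By induction on $\alpha<\kappa$ we choose pairwise joined vertices $y_\alpha=(\alpha,f_\alpha)$ of $Y$ such that

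$$f_\alpha\subseteq h_\alpha,\qquad\text{where } h_\alpha=\langle g(y_\beta):\beta<\alpha\rangle .$$

At stage $\alpha$ the earlier vertices form a clique, so $h_\alpha$ is good. Lemma 2 gives a restriction $f_\alpha$ of $h_\alpha$ for which $y_\alpha=(\alpha,f_\alpha)$ is a vertex of $Y$. For $\beta<\alpha$ we have $f_\beta\cup f_\alpha\subseteq h_\alpha$, so $f_\beta\cup f_\alpha$ is good and $y_\alpha$ is joined to $y_\beta$. The induction therefore produces a clique of size $\kappa$ in $Y$, a contradiction.

Hence $Y$, with $\lambda$ isolated vertices added, is a $(\lambda,\kappa)$-graph with no weak embedding into $X$. ∎

A strongly universal graph is weakly universal, so Lemmas 1 and 3 give the characterization.

**Theorem** (Komjáth–Shelah). *Let $\lambda$ be infinite and $2\le\kappa\le\lambda$. Assume GCH, or just $2^{<\lambda}=\lambda$. Then the following are equivalent:*

1. *there is a strongly universal $(\lambda,\kappa)$-graph;*
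2. *there is a weakly universal $(\lambda,\kappa)$-graph;*
3. *$\kappa$ is finite or $\mathrm{cf}(\kappa)>\mathrm{cf}(\lambda)$.*

**Remark.** In Lemma 3 the assumption $2^{<\lambda}=\lambda$ serves only to count the partial functions from some $\alpha<\kappa$ into some $\delta<\lambda$. It can therefore be replaced by "$\mu^\nu\le\lambda$ for all cardinals $\mu<\lambda$ and $\nu<\kappa$". This holds if $\lambda$ is a strong limit. It also holds if $\lambda^{<\kappa}=\lambda$, in which case $\kappa\le\mathrm{cf}(\lambda)$ by König's theorem. So the one graph $Y$ gives both nonexistence lemmas of [4] under their original hypotheses.
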